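\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{ass}{Assumption}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newcommand{\w}{\omega}
\newcommand{\At}{\mathsf{At}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bM}{\overline{\mathsf{M}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\last}{\mathrm{end}}
\newenvironment{pf}[1][Proof]{\par\noindent\textsc{#1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textsc{Implicit Knowledge in Arbitrary Unawareness Structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
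Belardinelli and Schipper (2024) proved that the partitional, propositionally determined awareness structures of Fagin and Halpern (FH) are equivalent to those unawareness structures of Heifetz, Meier, and Schipper (HMS) that come equipped with partitional implicit knowledge. This leaves open (1) which HMS structures can be so equipped, and (2) whether the equivalence survives when implicit and explicit knowledge obey different laws. We answer (1) by a necessary and sufficient condition, and we prove that every partitional HMS structure meets it after states are added. With two agents and three atoms, a finite structure may need infinitely many new states. With fewer agents, with fewer atoms, or with S4 or KD45 implicit knowledge, finitely many always suffice. We answer (2) by determining exactly which FH structures with propositionally generated awareness have an equivalent HMS structure, with no assumption on the accessibility relations and no introspection of awareness. As a corollary, we obtain strong completeness for S5 explicit knowledge combined with any serial Sahlqvist logic of implicit knowledge.
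\newline\newline
\textbf{Keywords:} Unawareness, implicit knowledge, explicit knowledge, bireversible automata.
\newline\newline
\textbf{JEL-Classifications:} D83, C70.
\end{abstract}

\newpage

\section{Introduction}

Computer science and economics have each developed a standard model of agents who lack some of the concepts needed to describe their situation. The awareness structures of Fagin and Halpern (1988) (\emph{FH models}) start from implicit knowledge and obtain explicit knowledge by restricting it to the formulas of which the agent is aware. The unawareness structures of Heifetz, Meier, and Schipper (2006, 2008) (\emph{HMS models}) describe explicit knowledge directly, on a lattice of state spaces linked by projections.

Halpern and R\^{e}go (2008) showed that the two approaches agree on explicit knowledge. Belardinelli and Rendsvig (2022) related both to Kripke lattices and left open the comparison with HMS models when the language also contains implicit knowledge. Belardinelli and Schipper (2024) made that comparison. They call an HMS model \emph{complemented} if it carries partitions that model implicit knowledge and fit its explicit knowledge. Their main result is that complemented HMS models are equivalent to partitional, propositionally determined FH models, and therefore have the same logic.\footnote{See their Propositions 10 and 11 and Corollary 5. Kubono (2026) has since translated a fragment of another awareness logic into their models, again starting from partitions.}

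Two hypotheses limit this equivalence. First, the implicit partitions are supplied with the model. The result does not tell us whether a given HMS model has any. Second, implicit knowledge must satisfy S5. Belardinelli and Schipper (2024, Section 8) ask how far one notion of knowledge can be weakened while it remains coherent with the other. An exchange between an economist (E) and a computer scientist (C) shows how the two issues are connected.

\begin{description}
\item[E] I have written down an HMS model. What does my agent know implicitly?
\item[C] Partition each space so that her cell projects onto her explicit possibility set.
\item[E] She is unaware of a lawsuit and cannot tell a boom from a slump. But in my model, she hears of the lawsuit in every slump. Her cell would have to contain a slump in which she is still unaware, and there is none.
\item[C] Then add that state. Nobody's explicit knowledge changes at the old states.
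\item[E] At the new state, the other agents need cells too. Does this ever stop?
\item[C] It does if you are content with S4. For partitions, we had better check.
\end{description}

We remove both hypotheses. Theorem~\ref{exist} characterizes the HMS models that can be complemented on their own states and describes all their complements. Existence can be decided in polynomial time, whereas uniqueness is coNP-complete. Theorem~\ref{extension}, our central result, shows that \emph{every} HMS model is contained, together with its projections and possibility sets, in a model whose implicit knowledge has the same properties as its explicit knowledge. It also determines when finiteness can be preserved. This can fail exactly when knowledge is partitional, there are at least two agents, and there are at least three atoms. Theorem~\ref{equivalence} extends the equivalence with FH models to independently chosen properties of explicit and implicit knowledge, under a condition that is necessary as well as sufficient. The equivalence of Belardinelli and Schipper is the case in which both notions satisfy S5. It follows that the only law that S5 explicit knowledge imposes on the pure logic of implicit knowledge is consistency.

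The closest predecessor of Theorem~\ref{extension} is Theorem 3.2 of Halpern and R\^{e}go (2008), which turns an HMS model into an FH model with the same explicit truths. Transforming back gives a complemented HMS model, which is finite if the original is finite and partitional. This round trip does not preserve projections, however. Two states with the same description in a poorer vocabulary may come back with different descriptions. Since events in HMS models are defined through the projections, this changes the model. Theorem~\ref{extension} shows that the defect can always be repaired, and that no finite construction repairs it in general.

We use several known tools: greatest bisimulations, unravelling, and Sahlqvist's theorem (see Blackburn, de Rijke, and Venema, 2001), as well as the lattice of maximal consistent sets of Heifetz, Meier, and Schipper (2008).\footnote{For bisimulations of FH models, see van Ditmarsch et al.\ (2018). The bisimulation in Section~\ref{sec:exist} is taken with respect to the projections rather than the accessibility relations.} The negative result is inspired by Wise's (2007) use of square complexes to obstruct finite covers, and by their correspondence with bireversible automata (Glasner and Mozes, 2005). The linear part of our automaton is a lamplighter automaton of the kind studied by Bondarenko, D'Angeli, and Rodaro (2016). We compute with it by means of power series, as do Skipper and Steinberg (2020).

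\section{HMS Models}

Fix non-empty sets $\At$ of atoms and $I$ of agents.

\begin{defin}[HMS Model]\label{hms} An \emph{HMS model} $\M$ consists of
\begin{itemize}
\item non-empty disjoint spaces $S_\Phi$, $\Phi\subseteq\At$, whose union is denoted by $\Omega$;
\item surjections $r^\Phi_\Psi:S_\Phi\to S_\Psi$ for $\Psi\subseteq\Phi$, with $r^\Phi_\Phi$ the identity and $r^\Psi_\Upsilon\circ r^\Phi_\Psi=r^\Phi_\Upsilon$;
\item explicit possibility correspondences $\Pi_i:\Omega\to 2^\Omega\setminus\{\emptyset\}$, $i\in I$, satisfying Assumption~\ref{basic} below;
\item for each atom $p$, a set $D_p\subseteq S_{\{p\}}$, the base of the event that $p$ is true.\footnote{Thus $p$ is defined on $S_\Phi$ exactly when $p\in\Phi$, as in Halpern and R\^{e}go (2008). This convention is needed whenever the atoms of which an agent is aware are read off the index of a space.}
\end{itemize}
\end{defin}

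For $\w\in S_\Phi$ we write $\lambda(\w)=\Phi$. For \emph{any} $\Psi\subseteq\At$ we put $\w|\Psi=r^\Phi_{\Phi\cap\Psi}(\w)$, and we apply this notation elementwise to sets. For $D\subseteq S_\Phi$, let $D^\uparrow=\{\w:\lambda(\w)\supseteq\Phi,\ \w|\Phi\in D\}$. This is the \emph{event} with base $D$ and base-space $S_\Phi$.

\begin{ass}[Properties of the Explicit Correspondence]\label{basic} For all $i$ and $\w$:
\begin{itemize}
\item[] \emph{Confinement:} $\Pi_i(\w)\subseteq S_A$ for some $A\subseteq\lambda(\w)$. We write $\alpha_i(\w)=A$.
\item[] \emph{Projections Preserve Ignorance:} $\Pi_i(\w)^\uparrow\subseteq\Pi_i(\w|\Psi)^\uparrow$ for $\Psi\subseteq\lambda(\w)$.
\item[] \emph{Projections Preserve Knowledge:} $\Pi_i(\w|\Psi)=\Pi_i(\w)|\Psi$ for $\Psi\subseteq\alpha_i(\w)$.
\end{itemize}
\end{ass}

Following Halpern and R\^{e}go (2008), we treat the remaining properties as optional:
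\begin{itemize}
\item[($\rr$)] $\w|\alpha_i(\w)\in\Pi_i(\w)$;
\item[($\tr$)] $\sigma\in\Pi_i(\w)$ implies $\Pi_i(\sigma)\subseteq\Pi_i(\w)$;
\item[($\eu$)] $\sigma\in\Pi_i(\w)$ implies $\Pi_i(\sigma)\supseteq\Pi_i(\w)$.
\end{itemize}
Here ($\rr$) is Generalized Reflexivity, and ($\tr$) and ($\eu$) together are Stationarity. For $C\subseteq\{\rr,\tr,\eu\}$, a \emph{$C$-model} is an HMS model with the properties in $C$. A model with all three is \emph{partitional}. The HMS models of Belardinelli and Schipper (2024) are the partitional ones.

\begin{lem}\label{commute} Given Confinement, the two preservation properties hold if and only if
\begin{equation}\label{P}
\Pi_i(\w|\Psi)=\Pi_i(\w)|\Psi\qquad\text{for all }\w\in\Omega,\ \Psi\subseteq\At.
\end{equation}
In particular, $\alpha_i(\w|\Psi)=\alpha_i(\w)\cap\Psi$ and $\Pi_i(\w|\alpha_i(\w))=\Pi_i(\w)$. Moreover, $(\rr)$ and $(\eu)$ imply $(\tr)$.
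\end{lem}

\begin{pf} Identity (\ref{P}) contains Projections Preserve Knowledge. It gives Projections Preserve Ignorance because $D^\uparrow\subseteq(D|\Psi)^\uparrow$.

For the converse we may assume $\Psi\subseteq\lambda(\w)$. Let $\Upsilon=\alpha_i(\w)\cap\Psi$. Projections Preserve Ignorance implies that projecting cannot increase awareness. Together with the other two properties, this gives $\Upsilon=\alpha_i(\w|\Upsilon)\subseteq\alpha_i(\w|\Psi)\subseteq\Upsilon$. Applying Projections Preserve Knowledge at $\w|\Psi$ and at $\w$, we get $\Pi_i(\w|\Psi)=\Pi_i(\w|\Upsilon)=\Pi_i(\w)|\Upsilon=\Pi_i(\w)|\Psi$.

Finally, assume ($\rr$) and ($\eu$) and let $\sigma\in\Pi_i(\w)$. Then $\w|\alpha_i(\w)\in\Pi_i(\sigma)$, so $\Pi_i(\sigma)\subseteq\Pi_i(\w|\alpha_i(\w))=\Pi_i(\w)$.
\end{pf}

The next definition keeps three of the properties that Belardinelli and Schipper assume or derive for implicit knowledge and discards the others.

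\begin{defin}[Coherent Model] A \emph{coherent model} $\bM$ is an HMS model together with correspondences $\Lambda_i$, $i\in I$, such that for all $\w$ and $\Psi$,
\begin{itemize}
\item[] \emph{Strong Confinement:} $\Lambda_i(\w)\subseteq S_{\lambda(\w)}$;
\item[] \emph{Projections Preserve Implicit Knowledge (PPIK):} $\Lambda_i(\w|\Psi)=\Lambda_i(\w)|\Psi$;
\item[] \emph{Coherence:} $\Lambda_i(\w)|\alpha_i(\w)=\Pi_i(\w)$.
\end{itemize}
\end{defin}

For an event $E$ with base-space $S_\Phi$, Coherence gives $\Pi_i(\w)\subseteq E$ if and only if $\Phi\subseteq\alpha_i(\w)$ and $\Lambda_i(\w)\subseteq E$. So explicit knowledge is still implicit knowledge plus awareness. We also regard $\Lambda_i$ as a relation. For it, $\rr$, $\tr$, and $\eu$ stand for reflexivity, transitivity, and Euclideanness.

\begin{defin}[Complement] In a partitional HMS model, a \emph{complement} of $\Pi_i$ is an equivalence relation $\Lambda_i$ that satisfies Strong Confinement, PPIK, and
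\begin{itemize}
\item[] \emph{Explicit Measurability:} $\sigma\in\Lambda_i(\w)$ implies $\Pi_i(\sigma)=\Pi_i(\w)$;
\item[] \emph{Implicit Measurability:} $\sigma\in\Pi_i(\w)$ implies $\Lambda_i(\sigma)=\Lambda_i(\w)|\alpha_i(\w)$.
\end{itemize}
A partitional model with a complement for each agent is \emph{complemented}.
\end{defin}

\begin{lem}\label{same} The complemented models are exactly the coherent partitional models in which every $\Lambda_i$ is an equivalence relation.
\end{lem}

\begin{pf} Let $A=\alpha_i(\w)$, and suppose that $\Lambda_i$ is a complement. Explicit Measurability and ($\rr$) give $\Lambda_i(\w)|A\subseteq\Pi_i(\w)$. If $\sigma\in\Pi_i(\w)$, then $\sigma\in\Lambda_i(\sigma)=\Lambda_i(\w)|A$. This proves Coherence.

Conversely, let $\Lambda_i$ be a coherent equivalence relation and $\sigma\in\Lambda_i(\w)$. Then $\sigma|A\in\Pi_i(\w)$, so $\alpha_i(\sigma|A)=A$ and $A\subseteq\alpha_i(\sigma)$. By symmetry, $\alpha_i(\sigma)=A$. Hence $\Pi_i(\sigma)=\Lambda_i(\sigma)|A=\Pi_i(\w)$. If instead $\sigma\in\Pi_i(\w)$, then $\alpha_i(\sigma)=\lambda(\sigma)$, so $\Lambda_i(\sigma)=\Pi_i(\sigma)=\Pi_i(\w)=\Lambda_i(\w)|A$.
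\end{pf}

\section{From Explicit Knowledge to Complements}\label{sec:exist}

A complement need not exist. To formalize the economist's example, let $\At=\{p\}$, $S_\emptyset=\{x,y\}$, and $S_{\{p\}}=\{x',x'',y'\}$, where the projection deletes primes. Put
$$\Pi(x)=\Pi(y)=\Pi(x')=\{x,y\},\qquad \Pi(x'')=\Pi(y')=\{x'',y'\}.$$
This model is partitional. Explicit Measurability forces $\Lambda(x')=\{x'\}$, which violates Coherence. In general such obstructions propagate along the projections, and the following notion keeps track of them.

\begin{defin}[Stable Relation] A symmetric relation $Z$ on $S_\At$ is \emph{$i$-stable} if, whenever $\w Z\w'$,
\begin{itemize}
\item[(i)] $\Pi_i(\w)=\Pi_i(\w')$, and
\item[(ii)] for all $\Phi$ and all $\sigma\in S_\At$ with $\sigma|\Phi=\w|\Phi$, there is $\sigma'$ with $\sigma Z\sigma'$ and $\sigma'|\Phi=\w'|\Phi$.
\end{itemize}
\end{defin}

The identity is $i$-stable, and so are unions and transitive closures of $i$-stable relations. Hence there is a greatest $i$-stable relation $\sim_i$, and it is an equivalence relation. It depends only on $\Pi_i$ and the projections.

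\begin{theo}\label{exist} In a partitional HMS model, restriction to $S_\At$ is a bijection from the complements of $\Pi_i$ onto the $i$-stable equivalence relations $Z$ that satisfy
\begin{equation}\label{cover}
Z(\w)|\alpha_i(\w)=\Pi_i(\w)\qquad\text{for all }\w\in S_\At.
\end{equation}
A complement exists if and only if $\sim_i$ satisfies \eqref{cover}. In that case, $\sim_i$ corresponds to a complement that contains every other complement.
\end{theo}

\begin{pf} Let $Z$ be the restriction of a complement $\Lambda_i$. Then (i) is Explicit Measurability and (\ref{cover}) is Coherence. In the situation of (ii), PPIK gives $\w'|\Phi\in\Lambda_i(\w|\Phi)=\Lambda_i(\sigma|\Phi)=Z(\sigma)|\Phi$, as required. Since projections are surjective, PPIK also shows that $Z$ determines $\Lambda_i$.

Conversely, given $Z$, put $\Lambda_i(\w|\Phi)=Z(\w)|\Phi$ for $\w\in S_\At$. This is well defined by (ii). Strong Confinement, PPIK, and reflexivity are immediate. Any element of $\Lambda_i(\w|\Phi)$ has the form $\w'|\Phi$ with $\w Z\w'$, and $\Lambda_i(\w'|\Phi)=Z(\w')|\Phi=\Lambda_i(\w|\Phi)$. So $\Lambda_i$ is an equivalence relation. By (\ref{P}) and (\ref{cover}),
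$$\Lambda_i(\w|\Phi)|\alpha_i(\w|\Phi)=Z(\w)|(\alpha_i(\w)\cap\Phi)=\Pi_i(\w|\Phi).$$
Thus $\Lambda_i$ is a complement by Lemma~\ref{same}.

By (i) and ($\rr$), every $i$-stable relation satisfies ``$\subseteq$'' in (\ref{cover}). So if any of them satisfies (\ref{cover}), the greatest does. The bijection clearly preserves inclusion.
\end{pf}

When complements exist, an event is therefore implicitly known under all of them if and only if it is implicitly known under the one given by $\sim_i$. This is the implicit knowledge that explicit knowledge reveals. It is harder to tell whether the agent could know more.

\begin{prop} For finite partitional HMS models given by tables, existence of a complement is decidable in polynomial time. Deciding whether there is exactly one is coNP-complete, already for one agent and three atoms.
\end{prop}

\begin{pf} To compute $\sim_i$, start with all pairs satisfying (i), and repeatedly delete a pair that violates (ii) together with its reverse. Then test (\ref{cover}). A second complement is a certificate of non-uniqueness, so uniqueness is in coNP.

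It is NP-complete to decide whether the vertices of a hypergraph can be 2-colored with no monochromatic edge (Lov\'asz, 1973; Garey and Johnson, 1979, problem SP4). Given a hypergraph with a non-empty set of non-empty edges, let $J$ be the set of pairs $(x,E)$ with $E$ an edge and $x\in E$. Let $\pi$ be a permutation of $J$ whose cycles are the sets of pairs with a common vertex. Let $T_1=J\times\{0,1\}$, and let $T_0$ consist of two further points. To each of three atoms $p,q,u$ we assign a partition of $T_0\cup T_1$. Each has $T_0$ as a block, and the other blocks are, respectively,
$$\{(j,0),(j,1)\},\qquad\{(j,1),(\pi j,0)\},\qquad\{((x,E),d):x\in E\},$$
for $j\in J$, edges $E$, and $d\in\{0,1\}$. These partitions are the spaces with one atom. The spaces with more atoms are copies of $T_0\cup T_1$, and $S_\emptyset=\{T_0,T_1\}$. Use the natural projections and any valuation, and let $\Pi$ be constantly $S_\emptyset$.

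Condition (\ref{cover}) now says that every class meets both $T_0$ and $T_1$. The total relation gives a complement. Any other candidate has two classes, which separate the points of $T_0$. Such a relation is stable and satisfies (\ref{cover}) if and only if every block of the three partitions meets both classes. (For necessity, note that each point is related to a point of $T_0$, whose block meets both.) The $p$- and $q$-blocks require that the class of $((x,E),0)$ depend only on $x$, with $((x,E),1)$ in the other class. The $u$-blocks then require that no edge be monochromatic. So a second complement exists if and only if the hypergraph is 2-colorable.
\end{pf}

\section{Extensions of HMS Models}

We now allow new states.

\begin{defin}[Extension] An HMS model $\M'$ \emph{extends} $\M$ if $S_\Phi\subseteq S'_\Phi$ for all $\Phi$, the projections and explicit possibility sets of the states of $\M$ are the same in both models, and $D'_p\cap S_{\{p\}}=D_p$ for all $p$. A \emph{$C$-extension} is an extension equipped with coherent correspondences, such that all $\Pi_i$ and all $\Lambda_i$ have the properties in $C$.
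\end{defin}

An extension leaves explicit knowledge and awareness of every order unchanged at the old states. If $\{\rr,\eu\}\subseteq C$, a $C$-extension is the same as a complemented extension, by Lemmata~\ref{commute} and~\ref{same}.

\begin{theo}\label{extension} Let $C\subseteq\{\rr,\tr,\eu\}$.
\begin{enumerate}
\item Every $C$-model has a $C$-extension. In particular, every partitional HMS model has a complemented extension.
\item Let $I$ and $\At$ be finite. Every finite $C$-model has a finite $C$-extension if and only if
$$\{\rr,\eu\}\not\subseteq C\quad\text{or}\quad|I|=1\quad\text{or}\quad|\At|\le2.$$
\end{enumerate}
\end{theo}

The proof takes up the rest of this section.

\subsection{From HMS Models to Coherent Models}

A \emph{premodel} is defined like an HMS model, except that projections need not be surjective, spaces other than $S_\emptyset$ may be empty, and Assumption~\ref{basic} is replaced by Confinement and (\ref{P}). Its \emph{padding} $\M^+$ is given by
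$$S^+_\Phi=\{(\sigma,\Phi):\lambda(\sigma)\subseteq\Phi\},\qquad(\sigma,\Phi)|\Psi=(\sigma|\Psi,\Phi\cap\Psi),\qquad\Pi_i(\sigma,\Phi)=\Pi_i(\sigma).$$
Here we identify $\sigma$ with $(\sigma,\lambda(\sigma))$ and keep the sets $D_p$. The idea of using all states of the lattice as objective states comes from Halpern and R\^{e}go (2008).

\begin{lem}\label{padding} The padding $\M^+$ is an HMS model that extends $\M$ and has each of the properties $\rr,\tr,\eu$ that $\M$ has. It is coherent with $\Lambda_i(\sigma,\Phi)=\Pi_i(\sigma)\times\{\Phi\}$, and this relation inherits each of $\tr$ and $\eu$ from $\Pi_i$. If $\M$ has $\rr$, then $\M^+$ is also coherent with the reflexive closure of $\Lambda_i$, which inherits $\tr$.
\end{lem}

\begin{pf} The projections commute and agree with the old ones. They are surjective, since $(\sigma,\Psi)$ is the image of $(\sigma,\Phi)$ for $\Psi\subseteq\Phi$. Confinement, (\ref{P}), ($\tr$), and ($\eu$) are inherited directly. So is ($\rr$), because $(\sigma,\Phi)|\alpha_i(\sigma)=\sigma|\alpha_i(\sigma)$. PPIK follows from (\ref{P}), and Coherence from the identification. Transitivity and Euclideanness of $\Lambda_i$ restate ($\tr$) and ($\eu$). Adding all loops preserves PPIK and transitivity, and under ($\rr$) it preserves Coherence.
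\end{pf}

This proves both parts of Theorem~\ref{extension} when $\{\rr,\eu\}\not\subseteq C$. It also shows that any partitional model can be given KD45 or S4 implicit knowledge with at most $|\Omega|$ states in each space.

\subsection{From Partitional Models to Complemented Models}

To obtain symmetry, we let each new state remember how it was reached. The point is to forget the right part of this history when projecting.

\begin{lem}\label{paths} Every partitional HMS model has a complemented extension. If the model is finite and has one agent, the extension can be taken finite.
\end{lem}

\begin{pf} A \emph{path} is a sequence $x=(\sigma_0,i_1,\sigma_1,\dots,i_n,\sigma_n)$, $n\ge0$, with $\sigma_m\in\Pi_{i_m}(\sigma_{m-1})$ and with consecutive agents distinct. Write $\last(x)=\sigma_n$. The sets $\lambda(\sigma_m)$ weakly decrease along a path. Let $S^*_\Phi$ consist of the paths with $\lambda(\sigma_0)=\Phi$ and, if $n\ge1$, $\lambda(\sigma_1)\ne\Phi$. The old states are the paths with $n=0$. We keep the sets $D_p$.

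\emph{Projections.} For $x\in S^*_\Phi$ and $\Psi\subseteq\Phi$, let $m$ be the last index with $\Psi\subseteq\lambda(\sigma_m)$, and put
$$x|\Psi=(\sigma_m|\Psi,\,i_{m+1},\,\dots,\,i_n,\,\sigma_n|\Psi).$$
This is a path by (\ref{P}), and it lies in $S^*_\Psi$ by the choice of $m$. Clearly $x|\Phi=x$. For $\Upsilon\subseteq\Psi$, the last index with $\Upsilon\subseteq\lambda(\sigma_l)$ is at least $m$, and this condition is unaffected by projecting $\sigma_l$ to $\Psi$. Hence the projections commute.

For surjectivity, take $(\tau_0,i_1,\dots,\tau_n)\in S^*_\Psi$. Choose $\sigma_0\in S_\Phi$ with $\sigma_0|\Psi=\tau_0$. Using (\ref{P}), successively choose $\sigma_l\in\Pi_{i_l}(\sigma_{l-1})$ with $\sigma_l|\Psi=\tau_l$. If $n\ge1$, then $\Psi\not\subseteq\lambda(\sigma_1)$. So the resulting path lies in $S^*_\Phi$ and projects to the given one.

\emph{Explicit knowledge.} Put $\Pi_i(x)=\Pi_i(\last(x))$. We have $\last(x|\Psi)=\last(x)|\Psi$, and $x|\Psi=\last(x)|\Psi$ whenever $\Psi\subseteq\lambda(\last(x))$. The first fact gives (\ref{P}) and the second gives ($\rr$). Confinement and Stationarity are inherited.

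\emph{Implicit knowledge.} The paths $x\in S^*_\Phi$ with $\alpha_i(x)=\Phi$ are old states and are partitioned by $\Pi_i$. For them put $\Lambda_i(x)=\Pi_i(x)$. Coherence is then trivial, and PPIK follows from (\ref{P}). By Stationarity, the remaining paths are partitioned into the cells
$$\Gamma_i(y)=\{y\}\cup\{(y,i,\tau):\tau\in\Pi_i(y)\},$$
where $y\in S^*_\Phi$ does not end with a step of agent $i$ and $A:=\alpha_i(y)\ne\Phi$. These are the remaining cells of $\Lambda_i$. Note that $\Pi_i$ is constant on each of them.

Let $\Psi\subseteq\Phi$. If $\Psi\subseteq A$, then each $x\in\Gamma_i(y)$ projects to $\last(x)|\Psi$. Using ($\rr$) for $y$ itself, we obtain $\Gamma_i(y)|\Psi=\Pi_i(y)|\Psi=\Lambda_i(x|\Psi)$. For $\Psi=A$ this also gives Coherence. If $\Psi\not\subseteq A$, then $(y,i,\tau)|\Psi=(y|\Psi,i,\tau|\Psi)$. Moreover, $y|\Psi$ does not end with a step of $i$, and $\alpha_i(y|\Psi)\neq\Psi$. Hence $\Gamma_i(y)|\Psi=\Gamma_i(y|\Psi)$ by (\ref{P}). This proves PPIK, and Lemma~\ref{same} applies.

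With one agent, every path has $n\le1$.
\end{pf}

\begin{lem}\label{two} If $|\At|\le2$, every finite partitional HMS model has a finite complemented extension.
\end{lem}

\begin{pf} Start with the padding $\M^+$. If $\At=\{p,q\}$, add a new top state $\langle x,y\rangle$, projecting to $x$ and $y$, for all $x\in S^+_{\{p\}}$ and $y\in S^+_{\{q\}}$ with $x|\emptyset=y|\emptyset$. Define
$$\Pi_i\langle x,y\rangle=\begin{cases}\Pi_i(x)&\text{if }\alpha_i(y)=\emptyset,\\ \Pi_i(y)&\text{if }\alpha_i(x)=\emptyset,\\ \{\langle x',y'\rangle:x'\in\Pi_i(x),\ y'\in\Pi_i(y),\ x'|\emptyset=y'|\emptyset\}&\text{otherwise.}\end{cases}$$
Since $\Pi_i(x)|\emptyset=\Pi_i(y)|\emptyset$, the first two cases agree when both apply, and in every case the set projects onto $\Pi_i(x)$ and onto $\Pi_i(y)$. So (\ref{P}) holds. Generalized Reflexivity and Stationarity follow from the same properties at $x$ and $y$.

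Now put $\Lambda_i(\w)=\{\sigma\in S_{\lambda(\w)}:\Pi_i(\sigma)=\Pi_i(\w)\}$ in the enlarged model. This is an equivalence relation, and $\Lambda_i(\w)=\Pi_i(\w)$ if $\alpha_i(\w)=\lambda(\w)$. Hence Coherence will follow from PPIK. It suffices to prove PPIK when $\Psi$ is $\lambda(\w)$ with one atom removed. By (\ref{P}), $\Lambda_i(\w)|\Psi\subseteq\Lambda_i(\w|\Psi)$. For the converse, let $P=\Pi_i(\w)$ and $x\in\Lambda_i(\w|\Psi)$, so that $\Pi_i(x)=P|\Psi$.

If $\alpha_i(\w)=\lambda(\w)$, then $x\in P|\Psi=\Lambda_i(\w)|\Psi$. If $\alpha_i(\w)\subseteq\Psi$, write $x=(\sigma,\Psi)$. Then $(\sigma,\lambda(\w))$ lies in $\Lambda_i(\w)$ and projects to $x$. Up to symmetry, the only other case is $\lambda(\w)=\{p,q\}$, $\Psi=\{p\}$, and $\alpha_i(\w)=\{q\}$. Here ($\rr$) gives $x|\emptyset\in P|\emptyset$. Choose $y\in P$ with $y|\emptyset=x|\emptyset$. Then $\Pi_i\langle x,y\rangle=\Pi_i(y)=P$, as required.
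\end{pf}

\subsection{A Finite Model without a Finite Complemented Extension}

\begin{prop}\label{infinite} Let $I$ and $\At$ be finite, with $|I|\ge2$ and $|\At|\ge3$. There is a finite partitional HMS model such that every coherent extension with symmetric relations $\Lambda_i$ is infinite.
\end{prop}

We encode an automaton in the spaces for two atoms $p$ and $q$. A third atom $u$ records the inputs of two idle modes of the automaton. In a finite extension, symmetry will force the other modes to act on these records as well, and they produce infinitely many different ones.

\paragraph{The automaton.} Let $F=\mathbb{Z}/3\mathbb{Z}$. The set of \emph{modes} is $Q=F\cup\{o,\#\}$ and the set of \emph{letters} is $X=F\cup\{\eps,c\}$. On reading the letter $a$ in mode $s$, the automaton writes a letter $s\cdot a$ and passes to a mode $s^a$, as follows.
\begin{itemize}
\item If $s,a\in F$, then $s\cdot a=a+s$ and $s^a=s-a$.
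\item For all $s$, we have $s\cdot c=c$. The map $s\mapsto s^c$ exchanges $o$ and $0$ and fixes the other modes.
\item In all other cases, $s\cdot a=a$ and $s^a=s$.
\end{itemize}
The three maps that send $(s,a)$ to $(s,s\cdot a)$, to $(s^a,a)$, and to $(s^a,s\cdot a)$ are permutations of $Q\times X$. Indeed, on $F\times F$ they are invertible linear maps, they permute $Q\times\{c\}$, and they fix everything else.

\paragraph{The spaces without $u$.} Fix agents $1,2$ and atoms $p,q,u$. We write $pq$ for $\{p,q\}$, and so on. States of different spaces are distinct even if they have the same name.

Let $S_\emptyset$ be a singleton, and let $S_p$ and $S_q$ be copies of $X$. In these three spaces, the possibility set of either agent is the whole space. Let $S_{pq}=Q\times X$, with $(s,a)|p=a$ and $(s,a)|q=s\cdot a$, and put
$$\Pi_1(s,a)=\{s\}\times X,\qquad\Pi_2(s,a)=\{(s',a'):(s')^{a'}=s^a\}.$$
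The three permutations above show that
\begin{equation}\label{bij}
\text{each possibility set in $S_{pq}$ projects bijectively onto $S_p$ and onto $S_q$.}
\end{equation}
In particular, (\ref{P}) holds on these four spaces.

\paragraph{The spaces with $u$.} Let $B=F\cup\{\eps,c_1,c_2\}$ and $B_i=F\cup\{\eps,c_i\}$. Let $b\mapsto\bar b$ be the map $B\to X$ that sends $c_1$ and $c_2$ to $c$ and fixes the other elements. The spaces $S_u$, $S_{pu}$, and $S_{qu}$ are copies of $B$, and $S_{pqu}=\{o,\#\}\times B$. Projections among these four spaces keep the coordinate $b$. The projections $S_{pu}\to S_p$ and $S_{qu}\to S_q$ send $b$ to $\bar b$. Finally,
$$(s,b)|pq=\begin{cases}(s,\bar b)&\text{if }b\ne c_2,\\(s^c,c)&\text{if }b=c_2.\end{cases}$$
This state projects to $\bar b$ in both $S_p$ and $S_q$, so the projections commute.

Consider a state $\w$ of these four spaces, with coordinate $b$. If $b\in B_i$, let $\Pi_i(\w)$ be obtained by letting $b$ range over $B_i$, keeping the space and the mode (if there is one). If $b\notin B_i$, let agent $i$ be unaware of $u$, that is, $\Pi_i(\w)=\Pi_i(\w|pq)$.

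For $s\in\{o,\#\}$, the set $\{s\}\times B_1$ projects onto $\{s\}\times X=\Pi_1(s,\eps)$ in $S_{pq}$. The set $\{s\}\times B_2$ projects onto $\{(s,a):a\ne c\}\cup\{(s^c,c)\}=\Pi_2(s,\eps)$. Also, $b\mapsto\bar b$ maps $B_i$ onto $X$. These facts give (\ref{P}) when $b\in B_i$. When $b\notin B_i$, it follows from (\ref{P}) at $\w|pq$. Generalized Reflexivity and Stationarity are immediate.

Give any further agents the correspondence $\Pi_1$, leave any further spaces empty, and choose any valuation. The result is a partitional premodel with 66 states. Let $\M$ be its padding, which is a finite partitional HMS model by Lemma~\ref{padding}.

\paragraph{Moves and squares.} Fix a coherent extension of $\M$, with spaces $S'_\Phi$, in which $\Lambda_1$ and $\Lambda_2$ are symmetric. By Coherence, $\Lambda_i(\w)=\Pi_i(\w)$ whenever $\alpha_i(\w)=\lambda(\w)$.

A \emph{move} is a triple $(\w_0,\w_1,\w_2)$ with $\w_1\in\Lambda_1(\w_0)$ and $\w_2\in\Lambda_2(\w_1)$. By PPIK, projections of moves are moves, and a move can be lifted to any higher space with a prescribed lift of its first state. By symmetry, we may instead prescribe the lift of its last state. In $S_{pq}$ we have the moves
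$$\mu(s,a)=\big((s,\eps),(s,a),(s^a,\eps)\big),$$
with $\mu(s,a)|p=(\eps,a,\eps)$ and $\mu(s,a)|q=(\eps,s\cdot a,\eps)$. By (\ref{bij}) and symmetry, the following holds.
\begin{itemize}
\item[($*$)] A move in $S'_{pq}$ equals $\mu(s,a)$ as soon as it has the same first or last state, and the same projection to $p$ or to $q$.
\end{itemize}

Let $Y=\{y\in S'_{pu}:y|p=\eps\}$. We define two kinds of arrows on $Y$. An arrow $y\xrightarrow{a}x$ is a move $(y,\w,x)$ with $\w|p=a$. We call $a$ its \emph{label} and $\w|u$ its \emph{color}. By lifting $(\eps,a,\eps)$, we see that every $y\in Y$ has an outgoing arrow with any given label $a\in X$. We write $y\Rightarrow_s y'$ if there are $z,z'\in S'_{pqu}$ with
$$z|pu=y,\qquad z|pq=(s,\eps),\qquad z|qu=z'|qu,\qquad z'|pq=(\#,\eps),\qquad z'|pu=y'.$$

\begin{lem}[Squares]\label{square} Let $s\in Q$ and $a\in X$, and consider the configuration
$$y\Rightarrow_s y',\qquad x\Rightarrow_{s^a}x',\qquad y\xrightarrow{a}x,\qquad y'\xrightarrow{s\cdot a}x'.$$
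If one of the double arrows and one of the single arrows are given, then the configuration can be completed so that the two single arrows have the same color.
\end{lem}

\begin{pf} Let $z,z'$ witness the given double arrow. To lift a move ``at $z$'' or ``at $z'$'' means to prescribe its first state if that arrow is $y\Rightarrow_s y'$, and its last state otherwise. Recall that mode $\#$ never changes and copies every letter.

Suppose that $y\xrightarrow{a}x$ is given. Lift it at $z$ to a move $\zeta$ in $S'_{pqu}$. Then $\zeta|pq=\mu(s,a)$ by ($*$), using the projection to $p$. Lift $\zeta|qu$ at $z'$ to a move $\zeta'$. Then $\zeta'|pq=\mu(\#,s\cdot a)$ by ($*$), using the projection to $q$.

If instead $y'\xrightarrow{s\cdot a}x'$ is given, lift it at $z'$ to $\zeta'$, and then lift $\zeta'|qu$ at $z$ to $\zeta$. Again ($*$) gives first $\zeta'|pq=\mu(\#,s\cdot a)$ and then $\zeta|pq=\mu(s,a)$.

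In both cases, $\zeta|pu$ and $\zeta'|pu$ are the two single arrows. They have the same color because $\zeta|qu=\zeta'|qu$. The states at the other ends of $\zeta$ and $\zeta'$ witness the missing double arrow.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{infinite}] Suppose that $Y$ is finite. Let $y_0$ be the state $\eps$ of $S_{pu}$. The states $(o,\eps)$ and $(\#,\eps)$ of $S_{pqu}$ witness $y_0\Rightarrow_o y_0$. We identify sequences over $F$ with power series in $F[[t]]$, and put
$$f=1-\frac{t}{1-t}=\frac{1+t}{1-t}.$$
For $n\ge1$, the series $f^n$ is not a polynomial, because $1-t$ does not divide $(1+t)^n$. In particular, the powers of $f$ are distinct.

\emph{Step 1: There is a chain $y_0\Rightarrow_{s_0}y_1\Rightarrow_{s_1}\cdots$ with all $s_m\in F\cup\{o\}$ and infinitely many $s_m\in F$.}

Call $\mathbf s=(s_0,s_1,\dots)\in Q^{\mathbb N}$ \emph{readable at $y$} if it labels an infinite chain of double arrows starting at $y$. For $a\in X$, define
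$$G_a(\mathbf s)=(s_0^{a_0},s_1^{a_1},\dots),\qquad\text{where }a_0=a\text{ and }a_{m+1}=s_m\cdot a_m.$$
If $y\xrightarrow{a}x$, then $\mathbf s$ is readable at $y$ if and only if $G_a(\mathbf s)$ is readable at $x$. Both implications follow by applying Lemma~\ref{square} repeatedly along the given chain.

Let $G=G_cG_1G_c$. Choose $x_0=y_0,x_1,x_2,\dots$ in $Y$ so that each is reached from its predecessor by three arrows labeled $c,1,c$. Then $\mathbf s$ is readable at $y_0$ if and only if $G^k(\mathbf s)$ is readable at $x_k$. Since $Y$ is finite, $x_k=x_{k+n}$ for some $k\ge0$ and $n\ge1$. The constant sequence $\mathbf o$ is readable at $y_0$. So $G^{k+n}(\mathbf o)$ is readable at $x_{k+n}=x_k$, and hence $G^n(\mathbf o)$ is readable at $y_0$.

The map $G_c$ exchanges $o$ and $0$ in every position. Thus $G^n(\mathbf o)=G_c(G_1^n(\mathbf 0))$. For $\mathbf s\in F[[t]]$, the $m$th entry of $G_1(\mathbf s)$ is $s_m-1-\sum_{l<m}s_l$. So $G_1(\mathbf s)=f\mathbf s-1/(1-t)$, or equivalently
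$$1+t\,G_1(\mathbf s)=f\cdot(1+t\,\mathbf s).$$
It follows that $1+t\,G_1^n(\mathbf 0)=f^n$. Hence $G_1^n(\mathbf 0)$ has infinitely many non-zero entries, and $G_c$ leaves these unchanged. This proves Step 1.

\emph{Step 2: The chain contains infinitely many distinct states.}

Let $k_m$ be the number of $l<m$ with $s_l\in F$. We claim that there is $d_m\in F[[t]]$ such that every infinite chain of single arrows from $y_m$ with labels $\mathbf a\in F[[t]]$ has the sequence of colors
$$h_m(\mathbf a)=f^{-k_m}\mathbf a+d_m.$$

Consider a move $(y_0,\w,x)$ with $x\in Y$ and label $a\in F$. We have $\w\in\Lambda_1(y_0)=B_1$, so $\w=a$. Next, $x\in\Lambda_2(a)=B_2$, so $x=y_0$. The color of the move is $a$. This proves the claim for $m=0$, with $d_0=0$.

Started in mode $s_m$, the automaton transforms $\mathbf a\in F[[t]]$ into $\mathbf a'=\mathbf a$ if $s_m=o$. If $s_m\in F$, its $j$th output is $a_j+s_m-\sum_{l<j}a_l$, so $\mathbf a'=f\mathbf a+s_m/(1-t)$. In both cases, $\mathbf a\mapsto\mathbf a'$ is a bijection of $F[[t]]$. Take a chain from $y_{m+1}$ with labels $\mathbf a'$. Starting from $y_m\Rightarrow_{s_m}y_{m+1}$ and applying Lemma~\ref{square} repeatedly, we obtain a chain from $y_m$ with labels $\mathbf a$ and the same colors. These colors are $h_m(\mathbf a)$. Expressing $\mathbf a$ in terms of $\mathbf a'$ proves the claim for $m+1$.

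Every $\mathbf a$ labels some chain from $y_m$, so the state $y_m$ determines the map $h_m$, and therefore $k_m$. By Step 1, the numbers $k_m$ are unbounded. This contradicts the finiteness of $Y$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{extension}] If $\{\rr,\eu\}\not\subseteq C$, use Lemma~\ref{padding}. Otherwise the $C$-models are the partitional models, and Lemma~\ref{paths} gives part 1. Lemmata~\ref{paths} and~\ref{two} give sufficiency in part 2, and Proposition~\ref{infinite} gives necessity.
\end{pf}

\section{Transformations}

We now compare coherent models with FH models. The language is
$$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\ell_i\varphi\mid a_i\varphi\mid k_i\varphi,$$
where $\ell_i$, $a_i$, and $k_i$ express implicit knowledge, awareness, and explicit knowledge. Let $\At(\varphi)$ be the set of atoms in $\varphi$, and let $\La_\Phi=\{\varphi:\At(\varphi)\subseteq\Phi\}$.

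\begin{defin}[FH Model] An \emph{FH model} $\K$ consists of a non-empty set $W$, arbitrary relations $R_i$ on $W$, arbitrary functions $\alpha_i:W\to2^\At$, and a valuation $V:\At\to2^W$. Atoms and Boolean connectives are interpreted as usual, and
\begin{itemize}
\item[] $\K,w\Vdash\ell_i\varphi$ iff $\K,w'\Vdash\varphi$ for all $w'\in R_i(w)$;
\item[] $\K,w\Vdash a_i\varphi$ iff $\At(\varphi)\subseteq\alpha_i(w)$;
\item[] $\K,w\Vdash k_i\varphi$ iff both of these hold.
\end{itemize}
\end{defin}

So awareness is generated by primitive propositions, but agents need not know what they are aware of.

\begin{defin}[Semantics of Coherent Models] Satisfaction is defined for $\w\in S_\Phi$ and $\varphi\in\La_\Phi$. The Boolean clauses are classical, and
\begin{itemize}
\item[] $\bM,\w\vDash p$ iff $\w|\{p\}\in D_p$;
\item[] $\bM,\w\vDash\ell_i\varphi$ iff $\bM,\sigma\vDash\varphi$ for all $\sigma\in\Lambda_i(\w)$;
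\item[] $\bM,\w\vDash a_i\varphi$ iff $\At(\varphi)\subseteq\alpha_i(\w)$;
\item[] $\bM,\w\vDash k_i\varphi$ iff $\At(\varphi)\subseteq\alpha_i(\w)$ and $\bM,\sigma\vDash\varphi$ for all $\sigma\in\Pi_i(\w)$.
\end{itemize}
A formula is \emph{valid} in $\bM$ if it holds wherever it is defined.
\end{defin}

This is the usual event semantics, written state by state. We specify the laws of the two notions of knowledge separately. For explicit knowledge, let $\Ax(C)$ consist of the formulas $\neg k_i\neg\top$ and all instances of those of the following schemes that are named in $C$:
\begin{align*}
(\rr)\quad&k_i\varphi\to\varphi,\\
(\tr)\quad&k_i\varphi\to k_ik_i\varphi,\\
(\eu)\quad&(a_i\varphi\wedge\neg k_i\varphi)\to k_i(a_i\varphi\wedge\neg k_i\varphi).
\end{align*}
For implicit knowledge, let $\Theta$ be any set of Sahlqvist formulas in the operators $\ell_i$. It may be empty. It may also contain any of the axioms T, B, 4, and 5, chosen differently for different agents, or interaction axioms such as $\ell_ip\to\ell_jp$. We use the theorem of Sahlqvist (1975) in the following form: a Sahlqvist formula that is valid on a descriptive general frame is valid on the underlying Kripke frame (Blackburn, de Rijke, and Venema, 2001, Section 5.6).

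A \emph{$(C,\Theta)$-model} is a coherent $C$-model in which each frame $(S_\Phi,(\Lambda_i)_{i\in I})$ validates $\Theta$.

\subsection{From Coherent Models to FH Models}

As in Belardinelli and Schipper (2024), let $FH(\bM)$ be the FH model on $S_\At$ with relations $\Lambda_i$, awareness functions $\alpha_i$, and $V(p)=D_p^\uparrow\cap S_\At$.

\begin{lem}\label{down} For all $\w\in S_\At$ and $\varphi\in\La_\Phi$, we have $FH(\bM),\w\Vdash\varphi$ if and only if $\bM,\w|\Phi\vDash\varphi$. If $\bM$ is a $C$-model, then $FH(\bM)$ validates $\Ax(C)$.
\end{lem}

\begin{pf} We use induction on $\varphi$, for all $\Phi$ at once. The atomic and Boolean cases are immediate. The case $a_i\varphi$ follows from $\alpha_i(\w|\Phi)=\alpha_i(\w)\cap\Phi$, and the case $\ell_i\varphi$ from PPIK. For $k_i\varphi$, both sides fail unless $\At(\varphi)\subseteq\alpha_i(\w)$. If this inclusion holds, apply the induction hypothesis to $\Pi_i(\w|\Phi)=\Lambda_i(\w)|(\alpha_i(\w)\cap\Phi)$.

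Non-emptiness of possibility sets gives $\neg k_i\neg\top$. Under ($\rr$), if $k_i\varphi$ holds at $\w$, then $\varphi$ holds at $\w|\alpha_i(\w)$, and hence at $\w$ by the first part. Under ($\tr$) or ($\eu$), each $\sigma\in\Pi_i(\w)$ has $\alpha_i(\sigma)=\alpha_i(\w)$, since the two possibility sets meet. Then ($\tr$) transfers $k_i\varphi$ from $\w$ to $\sigma$, and ($\eu$) transfers $a_i\varphi\wedge\neg k_i\varphi$.
\end{pf}

\subsection{From FH Models to Coherent Models}

Copying an FH model into every space will not do here, because the explicit possibility sets would inherit the defects of $R_i$. We use the theory of the model instead.

\begin{defin}[Logic] A \emph{logic} is a set of formulas that contains all instances of tautologies and of
$$\ell_i(\varphi\to\psi)\to(\ell_i\varphi\to\ell_i\psi),\qquad k_i\varphi\leftrightarrow(\ell_i\varphi\wedge a_i\varphi),\qquad a_i\varphi\leftrightarrow\bigwedge_{p\in\At(\varphi)}a_ip,$$
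and is closed under modus ponens and under passing from $\varphi$ to $\ell_i\varphi$. The empty conjunction is $\top$. Closure under substitution is not required.
\end{defin}

\begin{lem}\label{canonical} Let $\mathsf L$ be a consistent logic that contains $\Ax(C)$ and all substitution instances of $\Theta$. There is a $(C,\Theta)$-model $\bM$ whose top states are the maximal $\mathsf L$-consistent sets $\Delta$, and in which $\bM,\Delta|\Phi\vDash\varphi$ if and only if $\varphi\in\Delta$, for all $\varphi\in\La_\Phi$.
\end{lem}

\begin{pf} Let $S_\Phi$ consist of the sets $\Delta\cap\La_\Phi$. The spaces are disjoint, since such a set contains $p$ or $\neg p$ exactly when $p\in\Phi$. Project by intersecting with sublanguages, and let $D_p=\{\w\in S_{\{p\}}:p\in\w\}$. For $\w\in S_\Phi$, define
\begin{align*}
\alpha_i(\w)&=\{p:a_ip\in\w\},\\
\Lambda_i(\w)&=\{\sigma\in S_\Phi:\varphi\in\sigma\text{ whenever }\ell_i\varphi\in\w\},\\
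\Pi_i(\w)&=\Lambda_i(\w)|\alpha_i(\w).
\end{align*}

\emph{PPIK.} It suffices to show $\Lambda_i(\Delta|\Phi)=\Lambda_i(\Delta)|\Phi$ for top states $\Delta$. The inclusion ``$\supseteq$'' is clear. Let $\sigma\in\Lambda_i(\Delta|\Phi)$. If $\sigma\cup\{\varphi:\ell_i\varphi\in\Delta\}$ were inconsistent, normality of $\ell_i$ would give $\chi\in\sigma$ with $\ell_i\neg\chi\in\Delta$. This formula is in $\La_\Phi$, so $\neg\chi\in\sigma$, which is impossible. Hence the union extends to a member of $\Lambda_i(\Delta)$, which projects to $\sigma$.

\emph{Explicit knowledge.} The axiom $\neg k_i\neg\top$ yields $\neg\ell_i\neg\top$, so all possibility sets are non-empty. Confinement and Coherence hold by definition. Identity (\ref{P}) follows from PPIK and $\alpha_i(\w|\Psi)=\alpha_i(\w)\cap\Psi$. Let $A=\alpha_i(\w)$. We have $\Pi_i(\w)=\Lambda_i(\w|A)$, and $\ell_i\varphi\in\w|A$ if and only if $k_i\varphi\in\w$. Therefore
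\begin{equation}\label{explicit}
\Pi_i(\w)=\{\sigma\in S_A:\varphi\in\sigma\text{ whenever }k_i\varphi\in\w\}.
\end{equation}
Scheme ($\rr$) now gives $\w|A\in\Pi_i(\w)$. For the other two properties, let $\sigma\in\Pi_i(\w)$.

Under scheme ($\tr$), $k_i\varphi\in\w$ implies $k_i\varphi\in\sigma$. Taking $\varphi=p\vee\neg p$ for $p\in A$ shows that $\alpha_i(\sigma)=A$. Then (\ref{explicit}) gives $\Pi_i(\sigma)\subseteq\Pi_i(\w)$.

Under scheme ($\eu$), if $\varphi\in\La_A$ and $k_i\varphi\notin\w$, then $a_i\varphi\wedge\neg k_i\varphi\in\sigma$. Taking $\varphi=p\wedge\neg p$ for $p\in A$ shows that $\alpha_i(\sigma)=A$. Also, $k_i\varphi\in\sigma$ implies $k_i\varphi\in\w$. Then (\ref{explicit}) gives $\Pi_i(\sigma)\supseteq\Pi_i(\w)$.

\emph{Truth.} On the top space, $\Lambda_i$ is the canonical relation of a normal modal operator. The usual induction gives $FH(\bM),\Delta\Vdash\varphi$ if and only if $\varphi\in\Delta$, where the cases $a_i$ and $k_i$ use their defining axioms. Lemma~\ref{down} carries this to the other spaces.

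\emph{Implicit knowledge.} The top frame with the admissible sets $\{\Delta:\varphi\in\Delta\}$ is the dual of the Lindenbaum algebra of $\mathsf L$ with the operators $\ell_i$. It is therefore descriptive, and it validates $\Theta$. By Sahlqvist's theorem, so does the top Kripke frame. By PPIK, the other frames are bounded morphic images of it, so they validate $\Theta$ too.
\end{pf}

\subsection{Equivalence of Coherent Models and FH Models}

\begin{theo}\label{equivalence} Let $C\subseteq\{\rr,\tr,\eu\}$ and let $\Theta$ be a set of Sahlqvist formulas.
\begin{enumerate}
\item For every $(C,\Theta)$-model $\bM$, the model $FH(\bM)$ validates $\Ax(C)$, its frame validates $\Theta$, and each of its states $\w$ satisfies the same formulas of $\La_\Phi$ as $\w|\Phi$ does in $\bM$.
\item Let $\K$ be an FH model whose frame validates $\Theta$. Then $\K$ validates $\Ax(C)$ if and only if there are a $(C,\Theta)$-model $\bM$ and a map $g:W\to S_\At$ such that, for all $w$, $\Phi$, and $\varphi\in\La_\Phi$,
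$$\K,w\Vdash\varphi\quad\Longleftrightarrow\quad\bM,g(w)|\Phi\vDash\varphi.$$
\end{enumerate}
\end{theo}

\begin{pf} Part 1 is Lemma~\ref{down}, and it gives the ``if'' direction of part 2. Conversely, suppose that $\K$ validates $\Ax(C)$. The formulas true at all states of $\K$ form a logic that satisfies the hypotheses of Lemma~\ref{canonical}. Take the model provided there, and let $g(w)=\{\varphi:\K,w\Vdash\varphi\}$.
\end{pf}

The map $g$ need not be a bijection. With $\Theta=\emptyset$, part 2 applies to every FH model, so the class of FH models covered by the equivalence cannot be enlarged. With $C=\{\rr,\tr,\eu\}$ and $\Theta=\{\mathrm T,4,5\}$ for every agent, the $(C,\Theta)$-models are the complemented models, by Lemma~\ref{same}. Since partitional FH models in which agents know what they are aware of validate $\Ax(\{\rr,\tr,\eu\})$, we recover the equivalence of Belardinelli and Schipper (2024).

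\section{Logics of Propositional Awareness}

Let $\mathrm{LPA}(C,\Theta)$ be the least logic that contains $\Ax(C)$ and all substitution instances of $\Theta$.

\begin{cor} $\mathrm{LPA}(C,\Theta)$ is sound and strongly complete for the class of $(C,\Theta)$-models.
\end{cor}

\begin{pf} For a $(C,\Theta)$-model $\bM$, the formulas valid in $FH(\bM)$ form a logic that contains the axioms. They are valid in $\bM$ by Lemma~\ref{down} and surjectivity of the projections. Conversely, every consistent set extends to a maximal one, and so it is satisfied by Lemma~\ref{canonical}.
\end{pf}

We can now say how far either notion of knowledge can be weaker than the other.

\begin{prop}\label{independent}\hfill
\begin{enumerate}
\item For every $C$, a formula without the operators $a_i$ and $k_i$ belongs to $\mathrm{LPA}(C,\Theta)$ if and only if it belongs to the normal multimodal logic $\mathrm{KD}+\Theta$.
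\item Suppose that in a coherent model, $\sigma\in\Lambda_i(\w)$ implies $\alpha_i(\sigma)\supseteq\alpha_i(\w)$. Then each of $\rr,\tr,\eu$ passes from $\Lambda_i$ to $\Pi_i$. Without this hypothesis $\rr$ still passes, but $\Lambda_i$ can be an equivalence relation while $\Pi_i$ has neither $\tr$ nor $\eu$.
\end{enumerate}
\end{prop}

\begin{pf} 1. The logic $\mathrm{LPA}(C,\Theta)$ contains $\neg\ell_i\neg\top$, and hence $\mathrm{KD}+\Theta$. By Sahlqvist's theorem, a non-theorem of $\mathrm{KD}+\Theta$ fails in a serial Kripke model whose frame validates $\Theta$. Give this model the awareness functions $\alpha_i\equiv\emptyset$. Instances of the schemes $\rr,\tr,\eu$ that contain an atom have false antecedents. By seriality and induction, a formula $\varphi$ without atoms has a constant truth value, which it shares with $k_i\varphi$. So the other instances hold as well, as does $\neg k_i\neg\top$. The model therefore validates $\mathrm{LPA}(C,\Theta)$.

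2. Reflexivity passes by Coherence. Let $A=\alpha_i(\w)$ and $\sigma\in\Pi_i(\w)=\Lambda_i(\w|A)$. The hypothesis gives $\alpha_i(\sigma)=A$, so $\Pi_i(\sigma)=\Lambda_i(\sigma)$. Hence $\tr$ and $\eu$ pass too.

For the last claim, take an FH model with one agent and two indistinguishable states. Let $p$ be true at both, and let the agent be aware of $p$ at exactly one. This model validates $\Ax(\{\rr\})$. It falsifies scheme ($\tr$) for $\varphi=p$ and scheme ($\eu$) for $\varphi=\neg p$. Theorem~\ref{equivalence} gives an equivalent coherent model in which $\Lambda_i$ is an equivalence relation. By Lemma~\ref{down}, its $\Pi_i$ has neither property.
\end{pf}

Complete unawareness is not essential in part 1. Take a partitional FH model over $\Phi$ in which agents know what they are aware of, and any serial Kripke model over $\At\setminus\Phi$. Form their product, with componentwise relations and with awareness taken from the first factor. Both coordinate maps are bounded morphisms. Hence the product has the explicit knowledge of the first factor, while its implicit knowledge about the remaining atoms is that of the second. By Theorem~\ref{equivalence}, it is equivalent to a coherent model with partitional explicit knowledge.

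\section{Discussion}

Every HMS model is part of a coherent model, and every coherent model is equivalent to an FH model for the language with both notions of knowledge. A modeler who starts from explicit knowledge can therefore always add implicit knowledge. What this costs depends on the laws required. S4 or KD45 needs at most $|\Omega|$ states per space, whereas partitions may need infinitely many. The proof of Proposition~\ref{infinite} shows that symmetry alone is responsible. That proposition concerns models and their projections, and not the satisfiability of formulas. Indeed, the explicit theories of the states of a finite partitional model are always realized in a finite complemented model, by the round trip described in the introduction.

We have kept the assumption that awareness is generated by primitive propositions, and we leave two questions open. Is it decidable whether a given finite partitional model has a finite complemented extension? And is $\mathrm{LPA}(\{\rr,\tr,\eu\},\emptyset)$, the logic of S5 explicit knowledge with merely consistent implicit belief, decidable?

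\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Belardinelli, G. and R.~K. Rendsvig (2022). Awareness logic: Kripke lattices as a middle ground between syntactic and semantic models. \emph{Journal of Logic and Computation}. arXiv:2106.12868.
\item Belardinelli, G. and B.~C. Schipper (2024). Implicit knowledge in unawareness structures. arXiv:2311.03608, version of May 14, 2024.
\item Blackburn, P., M. de Rijke, and Y. Venema (2001). \emph{Modal Logic}. Cambridge University Press.
\item Bondarenko, I., D. D'Angeli, and E. Rodaro (2016). The lamplighter group $\mathbb Z_3\wr\mathbb Z$ generated by a bireversible automaton. \emph{Communications in Algebra} 44. arXiv:1502.07981.
\item van Ditmarsch, H., T. French, F.~R. Vel\'azquez-Quesada, and Y.~N. W\'ang (2018). Implicit, explicit and speculative knowledge. \emph{Artificial Intelligence} 256, 35--67.
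\item Fagin, R. and J.~Y. Halpern (1988). Belief, awareness, and limited reasoning. \emph{Artificial Intelligence} 34, 39--76.
\item Garey, M.~R. and D.~S. Johnson (1979). \emph{Computers and Intractability}. Freeman.
\item Glasner, Y. and S. Mozes (2005). Automata and square complexes. \emph{Geometriae Dedicata} 111, 43--64.
\item Halpern, J.~Y. and L.~C. R\^{e}go (2008). Interactive unawareness revisited. \emph{Games and Economic Behavior} 62, 232--262. Numbering as in arXiv:cs/0509058.
\item Heifetz, A., M. Meier, and B.~C. Schipper (2006). Interactive unawareness. \emph{Journal of Economic Theory} 130, 78--94.
\item Heifetz, A., M. Meier, and B.~C. Schipper (2008). A canonical model for interactive unawareness. \emph{Games and Economic Behavior} 62, 304--324.
\item Kubono, Y. (2026). On translating epistemic operators in a logic of awareness. arXiv:2602.18040.
\item Lov\'asz, L. (1973). Coverings and colorings of hypergraphs. \emph{Proceedings of the Fourth Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 3--12.
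\item Sahlqvist, H. (1975). Completeness and correspondence in the first and second order semantics for modal logic. \emph{Proceedings of the Third Scandinavian Logic Symposium}, 110--143.
\item Skipper, R. and B. Steinberg (2020). Lamplighter groups, bireversible automata, and rational series over finite rings. \emph{Groups, Geometry, and Dynamics} 14. arXiv:1807.00433.
\item Wise, D.~T. (2007). Complete square complexes. \emph{Commentarii Mathematici Helvetici} 82, 683--724.
\end{list}

\end{document}
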